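\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Nonradial instability of thin-shell wormholes with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Combining the Darmois-Israel formalism with the Zerilli equation, we ask whether the regions of radial stability of thin-shell wormholes survive nonspherical gravitational perturbations. Firstly, for reflection symmetric wormholes, we isolate a family of bending modes which does not depend on the matter at the throat. For $\Lambda\geq 0$ we prove that there is an exponentially growing mode for every throat radius and every multipole $\ell\geq2$, with at most one exceptional multipole if $\Lambda>0$. For $\Lambda<0$ we prove instability for an open and dense set of throat radii. Thus, no open region of stability remains for any value of the cosmological constant. Secondly, we allow the two sides to have different masses and different non-negative cosmological constants, and prove that a throat made of a barotropic fluid is unstable for every value of the speed of sound. For symmetric throats inside the photon sphere and $\Lambda\geq0$, the growth rate at large $\ell$ is found in closed form.
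\end{abstract}

\maketitle

\section{Introduction}

The traversable wormholes of Morris and Thorne \cite{Morris} require exotic matter, and Visser showed how to confine it to a thin shell by joining two black hole exteriors \cite{Visser}. The dynamics of the throat then follows from the junction conditions \cite{Israel}. Poisson and Visser found the values of the throat radius $a$ and of the squared speed of sound $\eta$ for which the Schwarzschild wormhole is stable against radial perturbations \cite{Poisson}. Lobo and Crawford included a cosmological constant, and found that these regions of stability grow for $\Lambda>0$ and shrink for $\Lambda<0$ \cite{LC,Lobo}. The radial problem has since been solved for generic spherical geometries and for asymmetric wormholes \cite{IL,GLV,FMH,RBI}.

Much less is known beyond spherical symmetry. The review \cite{KH} listed gravitational perturbations of these wormholes as an open problem. The eikonal analysis of Yang, Bonga and Pen \cite{YBP}, which includes an application to wormholes, gives a warping instability at short wavelengths when the surface energy density $\sigma$ and the surface pressure $p$ have the same sign. A wormhole throat has $\sigma<0$, so this criterion requires $p<0$. However, $p>0$ for all Schwarzschild and Schwarzschild-anti de Sitter wormholes, and for all throats with $a\leq3M$. Pitre, Schneider and Poisson \cite{PSP} have recently found unstable modes at all the multipoles they sampled numerically, for an ordinary shell with a flat interior.

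The work closest to ours concerns a different system. Andrade, Kelly, Marolf and Santos \cite{AKMS} studied gravity with a wall on which the induced metric is held fixed. They derived the boundary condition which appears below as equation (\ref{D}). They also found instabilities outside spherical walls in the Minkowski, de Sitter and anti-de Sitter spacetimes, that is, for $M=0$. In the Minkowski case they observed numerically one unstable pair of modes for each $2\leq\ell\leq15$.

We shall show that this wall problem is an exact sector of the perturbations of a symmetric wormhole, whatever its surface matter, and we shall prove the existence of growing modes for every $M\geq0$. Every symmetric wormhole with $\Lambda\geq0$ turns out to be unstable, and for $\Lambda<0$ the unstable radii contain an open and dense set. We also treat asymmetric wormholes, where the fluid does not decouple and the problem is no longer that of a wall. To our knowledge these results are new. The mechanism has familiar ingredients: the bending mode of a brane of negative tension is a ghost \cite{PRZ}, and a mode of negative energy grows when it radiates \cite{CFS}.

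The plan is the following. Section II sets up the perturbed junction conditions. Section III treats symmetric wormholes for each sign of $\Lambda$ and gives growth rates. Section IV treats asymmetric wormholes, and Section V contains our conclusions. We use $G=c=1$.

\section{Overview of the perturbed junction formalism}

\subsection{The static wormhole}

Consider two regions $r\geq a$, labelled by $\pm$, of vacuum solutions
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2\,,\qquad f=1-\frac{2M}{r}-\frac{\Lambda}{3}r^2\,,
\end{equation}
with $M\geq0$ and $f(a)>0$, joined at the throat $\Sigma$. We omit the label where possible. The black hole and cosmological horizon radii are $r_b$ and $r_c$, with $r_b=0$ if $M=0$, and a prime on a function of $r$ denotes $d/dr$. On each side we take the unit normal to point towards increasing $r$. The Lanczos equations are then
\begin{equation}\label{Lanczos}
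S_{ij}=-\frac{1}{8\pi}\sum_\pm\left(K_{ij}-K^k{}_k\,g_{ij}\right).
\end{equation}
Define
\begin{equation}
N=\sqrt{f(a)}\,,\qquad \kappa=\frac{af'(a)}{2f(a)}\,,\qquad \Delta=f-\frac{rf'}{2}=1-\frac{3M}{r}\,.
\end{equation}
The static surface stresses are
\begin{equation}\label{stresses}
\sigma=-\frac{1}{4\pi a}\sum_\pm N\,,\qquad p=\frac{1}{8\pi a}\sum_\pm N(1+\kappa)\,,\qquad \sigma+p=-\frac{1}{8\pi a}\sum_\pm\frac{\Delta(a)}{N}\,.
\end{equation}
For equal sides and $\eta=dp/d\sigma$, the condition of radial stability of \cite{LC,Lobo} may be written as
\begin{equation}\label{radial}
2\eta\,\Delta(a)<\kappa\,\Delta(a)-1\,.
\end{equation}

\subsection{Polar perturbations of the vacuum regions}

Let $Y$ be a spherical harmonic with $\ell\geq2$, let $x$ be the tortoise coordinate, $dx=dr/f$, and set
\begin{equation}
L=\ell(\ell+1)\,,\qquad \mu=L-2\,,\qquad y=\frac{6M}{r}\,,\qquad H=\mu+y=L-2\Delta\,,\qquad c=\frac{\mu}{H}\,.
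\end{equation}
Note that $0<c\leq1$ and $rc'=c(1-c)$. In the Regge-Wheeler gauge, a polar perturbation with time dependence $e^{-i\omega t}$ has the form
\begin{equation}
\delta(ds^2)=\left(h\,dt^2+\frac{2\,\partial_tJ}{f}\,dt\,dr+\frac{h}{f^2}\,dr^2+r^2{\cal K}\,d\Omega^2\right)Y\,.
\end{equation}
We use the following known result \cite{Zerilli,KI}. Put $z=\omega^2$, and let $\psi$ solve the Zerilli equation
\begin{equation}\label{Zer}
\psi_{xx}=(V-z)\psi\,,\qquad V=\frac{f}{r^2}\left[\frac{\mu L+y^2-2y}{H}+2f(1-c)^2\right].
\end{equation}
Then, with ${\cal A}=[L/2-f(1-c)]/r$, the functions
\begin{equation}\label{recon}
{\cal K}=\psi_x+{\cal A}\psi\,,\qquad J=r{\cal K}-\frac{H}{2}\psi\,,\qquad h=\left(cf-\frac{rf'}{2}\right){\cal K}+\left(\frac{Lf'}{4}-rz\right)\psi
\end{equation}
solve the linearized vacuum equations with cosmological constant. In terms of ${\cal K}$, equation (\ref{Zer}) is equivalent to
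\begin{equation}\label{first}
{\cal K}_x={\cal A}{\cal K}-\left[z+\frac{L(L-2f)}{4r^2}\right]\psi\,.
\end{equation}
The gauge is completely fixed for $\ell\geq2$, and $H\psi=2(r{\cal K}-J)$, so a solution with $\psi\neq0$ is never pure gauge. Note also that $V>0$, and that $V=Lf/r^2+O(1)$ for large $\ell$, uniformly in $r\geq a$.

A {\it growing mode} is a solution with ${\rm Im}\,\omega>0$ which obeys the junction conditions and the following outer condition on each side.

For $\Lambda\geq0$ we require $\psi\sim e^{i\omega x}$ as $x\to\infty$. If $\Lambda=0$, the perturbation then decays exponentially at spatial infinity. If $\Lambda>0$, it is smooth on the future cosmological horizon. Indeed, $\Psi=\psi e^{-i\omega t}$ is smooth there, and equation (\ref{recon}) is covariant: the $(t,r)$ block of the perturbation is the trace-free part of $H^{-1}\nabla_a\nabla_b(rH\Psi)$.

For $\Lambda<0$ we require ${\cal K}\to0$ as $r\to\infty$, which keeps the conformal metric at infinity fixed \cite{MP}.

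\subsection{The perturbed throat}

Place the throat at $r=a+\zeta Y$, and use $\tau=Nt$ and the angles as intrinsic coordinates. The induced metric is
\begin{equation}\label{induced}
ds^2_\Sigma=-(1+2\alpha Y)\,d\tau^2+a^2(1+2\beta Y)\,d\Omega^2\,,\qquad 2f\alpha=f'\zeta-h\,,\qquad 2\beta={\cal K}+\frac{2\zeta}{a}\,.
\end{equation}
Eliminating $\zeta$ and using equation (\ref{recon}), we have at $r=a$
\begin{equation}\label{match}
cf\,{\cal K}+\left(\frac{Lf'}{4}-az\right)\psi=2f(\kappa\beta-\alpha)\,.
\end{equation}

We shall need only two parts of the extrinsic curvature. Let $A,B$ be angular indices and $\hat\nabla_A$ the derivative on the unit sphere. Since $\Gamma^r_{tA}=\frac12\partial_tJ\,\partial_AY$ and $\zeta+J/2=a\beta-H\psi/4$, one finds
\begin{equation}\label{extr}
K_{\tau A}=-\frac1N\,\partial_\tau\!\left(a\beta-\frac{H\psi}{4}\right)\partial_AY\,,\qquad K^{\rm TF}_{AB}=-\frac{\zeta}{N}\,(\hat\nabla_A\hat\nabla_BY)^{\rm TF}\,,
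\end{equation}
where TF denotes the trace-free part on the sphere.

It is convenient to define
\begin{equation}\label{v}
Z=\frac{a^2z}{Lf(a)}\,,\qquad m(z)=\frac{\psi_x}{\psi}\bigg|_{r=a},\qquad v=\frac{2r{\cal K}}{L\psi}=1+\frac2L\left[r\frac{\psi_x}{\psi}-f(1-c)\right],
\end{equation}
where $\psi$ obeys the outer condition. We write $x_a=x(a)$.

\subsection{The outgoing solution for $\Lambda\geq0$}

For $\Lambda>0$ the potential decays exponentially in $x$, and for $\Lambda=0$ it equals $L/x^2+O(x^{-3}\ln x)$. For such potentials the following facts are standard \cite{Newton}. The outgoing solution, multiplied by $\omega^\ell$ if $\Lambda=0$, and its derivative are analytic in ${\rm Im}\,z>0$ and continuous in ${\rm Im}\,z\geq0$. At $z=0$ they reduce to the solution which decays as $r^{-\ell}$ if $\Lambda=0$, or is regular at $r_c$ if $\Lambda>0$. Moreover, $m=i\omega+O(1)$ as $|z|\to\infty$.

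For $z>0$ the Wronskian gives ${\rm Im}(\bar\psi\psi_x)=\omega$. For all other $z$,
\begin{equation}\label{Green}
-\bar\psi\psi_x\big|_{x_a}=\int_{x_a}^\infty\left[|\psi_x|^2+(V-z)|\psi|^2\right]dx\,.
\end{equation}
Thus $\psi(x_a)\neq0$, and $m$ and $v$ are continuous in the closed upper half-plane. There they satisfy
\begin{equation}\label{signs}
m<0\ \ \mbox{and}\ \ v<1\quad\mbox{for}\ z\leq0\,,\qquad {\rm Im}\,m>0\ \ \mbox{and}\ \ {\rm Im}\,v>0\quad\mbox{otherwise}.
\end{equation}
The same holds at every radius of the static region. We shall need three further properties.

\subsubsection{Large multipoles}

For $z\leq0$, the function $R=-\psi_x/\psi$ is positive and obeys $R_x=R^2-(V-z)$. If $k_1^2\leq V-z\leq k_2^2$ on $[x_a,x_a+\delta]$, comparison with constant potentials gives
\[
k_1\tanh(k_1\delta)\leq-m\leq k_2\coth(k_2\delta)\,.
\]
Letting first $\ell\to\infty$ and then $\delta\to0$, we obtain at the throat, for fixed $Z\leq0$,
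\begin{equation}\label{large}
1-v=\frac{2N\sqrt{1-Z}}{\ell}+o(\ell^{-1})\,.
\end{equation}

\subsubsection{Bounds on the static solution}

Set $z=0$ and $\rho=L(1-v)/2-f$. Equations (\ref{recon}) and (\ref{first}) give
\begin{eqnarray}
rv_x&=&-\frac L2(1-v)^2+f\left[1+(2c-1)v\right],\label{ric}\\
r\rho_x&=&\rho\left[\rho+(2c+1)f\right]-\frac fH\left[H^2-y(L-2f)\right].\label{ricrho}
\end{eqnarray}
The last bracket is positive, because $H^2\geq\mu^2+2\mu y>Ly$.

If $\Lambda=0$, then $v\to(\ell-1)/(\ell+1)$ and $\rho\to\ell-1$ at infinity. If $\Lambda>0$, then $v\to1$ and $\rho=O(f)$ at $r_c$, and equation (\ref{ricrho}) shows that $\rho$ decreases to zero there. In both cases $v$ and $\rho$ are positive for large $x$. At a zero of $v$ we have $rv_x=f-L/2<0$, and at a zero of $\rho$ we have $\rho_x<0$. Hence neither function can have a last zero, and
\begin{equation}\label{bounds}
0<v<1-\frac{2f}{L}\qquad(z=0)\,.
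\end{equation}

\subsubsection{Dependence of the static solution on the multipole}

Let $\Lambda>0$ and $z=0$, and regard $\mu\geq4$ as a continuous parameter. By equation (\ref{ric}), $w=cv$ obeys
\begin{equation}
rw_x={\cal R}(w,\mu,r)\equiv-\frac{L}{2c}(c-w)^2+fc(1+w)\,.
\end{equation}
We have ${\cal R}_w=L(1-v)+fc=O(f)$, which is integrable in $x$, and
\begin{equation}
{\cal R}_\mu=-\frac c2(1-v)^2-\frac{y}{H^2}\left[\frac L2(1-v^2)-f(1+cv)\right]<0\,.
\end{equation}
The sign follows from equation (\ref{bounds}), since $\frac L2(1-v^2)>f(1+v)\geq f(1+cv)$. The derivative $w_\mu$ solves $r\partial_xw_\mu={\cal R}_ww_\mu+{\cal R}_\mu$, and equals $y/H^2\geq0$ at $r_c$. Integrating inwards gives $w_\mu>0$. Thus, {\it at $z=0$ the product $cv$ is strictly increasing in $\ell$.}

\section{Symmetric wormholes: an instability independent of the equation of state}

\subsection{The bending modes}

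Let the two sides have the same $M$ and $\Lambda$. Take a perturbation $(\psi,\zeta)$ on one side and its negative $(-\psi,-\zeta)$ on the other, and impose $\alpha=\beta=0$. The two induced metrics then agree, and equal the static one. The perturbations of $K^+_{ij}$ and $K^-_{ij}$ are opposite, so they cancel in equation (\ref{Lanczos}) and $\delta S_{ij}=0$.

The throat therefore bends into one side and out of the other, while its intrinsic geometry and its stresses remain those of the static solution. Any surface matter which couples to gravity through the induced metric may simply stay in equilibrium. This covers perfect and viscous fluids with any equation of state, elastic membranes, and fields confined to $\Sigma$.

The only remaining condition is equation (\ref{match}) with a vanishing right hand side, namely
\begin{equation}\label{D}
D(Z)\equiv cv+\kappa-2Z=0\,,
\end{equation}
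evaluated at the throat. It agrees with equations (2.42)--(2.44) of \cite{AKMS} in four dimensions. An equivalent form is
\begin{equation}\label{F}
z=F(z)\equiv E_\ell+\gamma\,m(z)\,,\qquad\gamma=\frac{cf(a)}{a}>0\,,\qquad E_\ell=\frac{Lf'(a)}{4a}+\gamma{\cal A}(a)\,.
\end{equation}
For large $\ell$ we have $E_\ell=LE+O(1)$, with $E=f(a)(1+\kappa)/(2a^2)$. We shall also use
\begin{equation}\label{P}
P(r)\equiv E-\frac{f}{r^2}=\epsilon(a)-\frac{r-2M}{r^3}\,,\qquad\epsilon(a)=\frac{a-M}{2a^3}\,.
\end{equation}
For $M>0$, the function $(r-2M)/r^3$ has its maximum $1/(27M^2)$ at $r=3M$. Hence $P>0$ for all $r$ if $a_*<a<3M$, where $a_*=\frac32(\sqrt3-1)M\simeq1.10M$.

In the time domain, equation (\ref{F}) reads $\Psi_{tt}+E_\ell\Psi+\gamma\Psi_x=0$ at $x_a$. For $\Lambda\geq0$ the conserved energy is
\begin{equation}
\frac12\int_{x_a}^\infty\left(\Psi_t^2+\Psi_x^2+V\Psi^2\right)dx-\frac{1}{2\gamma}\left(\Psi_t^2+E_\ell\Psi^2\right)\Big|_{x_a}\,,
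\end{equation}
so the throat acts as an oscillator of negative mass attached to the gravitational wave field.

\subsection{Counting the growing modes}

We use an elementary form of the index theory for indefinite energies \cite{Bognar}, stated for matrices in view of Section IV. Let $Q(Z)=G(Z)-ZT$ be a symmetric $n\times n$ matrix, analytic for ${\rm Im}\,Z>0$ and continuous for ${\rm Im}\,Z\geq0$. Suppose that $G=o(|Z|)$ at infinity, that ${\rm Im}\,G$ is positive semidefinite on the real axis, and that $T$ is constant, real and invertible, with $n_+$ positive eigenvalues.

Assume that $Q$ is invertible on the real axis. There its eigenvalues are nonzero and have non-negative imaginary parts. The sum of their arguments, each taken in $[0,\pi]$, is therefore a continuous branch of $\arg\det Q$. This sum tends to $\pi(n-n_+)$ as $Z\to-\infty$ and to $\pi n_+$ as $Z\to+\infty$. A large semicircle contributes a further $n\pi$, so the total variation is $2\pi n_+$. By the argument principle, $\det Q$ has exactly $n_+$ zeros in the upper half-plane.

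A zero in the upper half-plane and a zero on the negative axis both give ${\rm Im}\,\omega>0$. We thus have the following criterion.

{\it If $n_+\geq1$ and $Q$ is invertible for all $Z\geq0$, then $\det Q$ has a zero with ${\rm Im}\,\omega>0$.}

\subsection{Linearized stability analysis}

For $\Lambda\geq0$ the criterion applies to $Q=D$, with $T=2$. By equation (\ref{signs}), ${\rm Im}\,D>0$ for $Z>0$. It remains to examine $D(0)=cv+\kappa$.

\subsubsection{Schwarzschild spacetime}

Here $\kappa\geq0$, so $D(0)>0$ by equation (\ref{bounds}), and there is a growing mode for every $\ell\geq2$. We may also count these modes. For $z\leq0$, differentiating equation (\ref{Zer}) with respect to $z$ gives
\begin{equation}\label{mprime}
\frac{dm}{dz}=\frac{1}{\psi(x_a)^2}\int\psi^2\,dx>0\,,
\end{equation}
where the integral runs over $r\geq a$. This holds at every radius, so $\psi_x/\psi$ is at most its static value. By equations (\ref{v}) and (\ref{bounds}), that value is less than $-cf/r$. Hence $rH|\psi|$ decreases outwards. Since $f$ is non-decreasing,
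\begin{equation}
\gamma\frac{dm}{dz}\leq\frac{\mu}{aH(a)}\int_a^\infty\frac{a^2H(a)^2}{(\mu r+6M)^2}\,dr=1\,.
\end{equation}
Thus $dD/dZ=2(\gamma\,dm/dz-1)\leq0$, and $D\geq D(0)>0$ on the negative axis. It follows that $D$ has exactly one zero in the upper half-plane.

\medskip
\noindent{\bf Result 1.} {\it Let $\Lambda=0$, $M\geq0$ and $a>2M$. For any surface matter and each harmonic with $\ell\geq2$, there is exactly one pair $(\omega,-\bar\omega)$ of growing bending modes, and ${\rm Re}\,\omega\neq0$.}
\medskip

For $M=0$, this proves for all $\ell$ the four-dimensional case of the numerical observation of \cite{AKMS}.

\subsubsection{Schwarzschild-de Sitter spacetime}

Now $\kappa$ may be negative. However, at $z=0$ we have $0<cv<1$, and $cv$ is strictly increasing in $\ell$. Thus $D(0)$ vanishes for at most one $\ell$, and only if $-1<\kappa<0$. The de Sitter case, $M=0$, is included.

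\medskip
\noindent{\bf Result 2.} {\it Let $\Lambda>0$, $M\geq0$ and $r_b<a<r_c$. For any surface matter there is a growing mode for every $\ell\geq2$, with at most one exception. There is no exception if $f'(a)\geq0$ or $p\leq0$.}

\subsubsection{Schwarzschild-anti de Sitter spacetime}

For $\Lambda<0$ the waves are reflected at infinity, and a different argument is needed. The interval $[x_a,x_\infty]$ is finite, $V$ is smooth on it, and the outer condition is $\psi_x=-(2M\Lambda/\mu)\psi$. Normalize $\psi(x_\infty)=1$, so that $\psi$ is entire in $z$ and does not depend on $a$.

The function $m$ is now meromorphic. By Green's identity it maps the upper half-plane into itself, and it obeys equation (\ref{mprime}) at its regular real points. It is $O(|z|^{1/2})$ along the imaginary axis. Let ${\cal U}_\ell$ be the set of radii for which equation (\ref{F}) has a root with ${\rm Im}\,z>0$. These radii are unstable, and ${\cal U}_\ell$ is open by Hurwitz's theorem.

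We use the Denjoy-Wolff theorem in the following form \cite{Shapiro}. Let $F$ be an analytic map of the upper half-plane into itself, without a fixed point, such that $F(z)/z\to0$ along the imaginary axis. Then there is exactly one real point $z_*$ at which $F$ has angular limit $z_*$ and angular derivative at most $1$. Hence, for $a\notin{\cal U}_\ell$, there is exactly one real $z_*$ for which
\begin{equation}\label{DW}
(z_*-E_\ell)\,\psi(x_a)=\gamma\,\psi_x(x_a)\,,\qquad\gamma\int\psi^2\,dx\leq\psi(x_a)^2\,.
\end{equation}

To locate $z_*$, put $\Theta=L+|z_*|$. Rescaling $x$ by $\Theta^{1/2}$ turns equation (\ref{Zer}) into an equation with a bounded coefficient, so $\psi_x(x_a)^2\leq C\,\Theta^{3/2}\int\psi^2dx$. With equation (\ref{DW}), this gives $|z_*-E_\ell|\leq C\,\Theta^{3/4}$, and therefore
\begin{equation}\label{zstar}
z_*=LE+O(L^{3/4})\,.
\end{equation}
The constants are uniform on compact intervals of radii.

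\bigskip
{\it Density of the unstable radii.} Suppose that $[a_1,a_2]$ does not meet ${\cal U}_\ell$. The solutions $(a,z_*)$ of equation (\ref{DW}) form a compact set with exactly one point over each $a$, so $z_*(a)$ is continuous. Along this curve $\psi$ vanishes at neither end of $[x_a,x_\infty]$, and its zeros are simple. The number of its zeros is therefore the same at $a_1$ and at $a_2$.

On the other hand, $(z_*-V)/L\to P$ uniformly as $\ell\to\infty$. By Sturm's comparison theorem, the number of zeros is $\ell\,{\cal N}(a)+o(\ell)$, where
\begin{equation}
{\cal N}(a)=\frac1\pi\int_a^\infty\sqrt{\max(P,0)}\;\frac{dr}{f}\,.
\end{equation}
Thus, if ${\cal N}(a_1)\neq{\cal N}(a_2)$, the interval meets ${\cal U}_\ell$ for all large $\ell$.

It remains to show that ${\cal N}$ is not constant on any interval. For $a\geq3M/2$ it is strictly decreasing, because $\epsilon$ is positive and decreasing. This settles the case $M=0$.

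For $M>0$, consider the parts of $(r_b,M)$, $(M,a_*)$ and $(a_*,3M)$ which lie above $r_b$. On these, $P(a)>0$, and $P$ has respectively one, two and no zeros in $r>a$, all of them simple. In the variable $1/r$, each interval of integration may be mapped linearly to $[0,1]$ and the square root zeros factored out. This shows that ${\cal N}$ is analytic on each of the three parts. It is constant on none of them:
\begin{itemize}
\item On the first, it diverges as $a\to r_b$, because $P(a)$ stays positive and $\int dr/f$ diverges.
\item On the second,
\[
\pi\frac{d{\cal N}}{da}=-\frac{\sqrt{P(a)}}{f(a)}+\frac12\frac{d\epsilon}{da}\int_{P>0}\frac{dr}{f\sqrt P}
\]
diverges as $a\to a_*$, where $d\epsilon/da>0$ and the two zeros of $P$ merge.
\item The third contains $(2M,3M)$, where ${\cal N}$ is strictly decreasing.
\end{itemize}

\bigskip
{\it Throats inside the photon sphere.} More can be said for $a_*<a<3M$, where $P>0$. Suppose that $a\notin{\cal U}_\ell$ for all large $\ell$. Put $k=\sqrt{z_*-V}$ and $\theta(x)=\int_x^{x_\infty}k\,dx$. There are no turning points, so up to normalization the Liouville-Green approximation \cite{Olver} gives, uniformly,
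\[
\psi=k^{-1/2}\left[\cos\theta+o(1)\right],\qquad\psi_x=k^{1/2}\left[\sin\theta+o(1)\right].
\]
With $\theta_a=\theta(x_a)$, equation (\ref{DW}) becomes
\begin{equation}
z_*-LE=\frac{f(a)}{a}\sqrt{LP(a)}\left[\tan\theta_a+o(1)\right],\qquad\cos^2\theta_a\geq\lambda+o(1)\,,
\end{equation}
where $\lambda=[f(a)\sqrt{P(a)}/2a]\int P^{-1/2}dx>0$. This is already impossible if $\lambda>1$. Otherwise, expanding $k$ in the definition of $\theta_a$ yields
\begin{equation}
\pi\left(\ell+\tfrac12\right){\cal N}(a)=\theta_a-\lambda\tan\theta_a+o(1)\,.
\end{equation}
For $|\theta|\leq\arccos\sqrt\lambda$, the derivative of $\theta-\lambda\tan\theta$ lies in $[0,1]$, so $|\theta-\lambda\tan\theta|\leq\arccos\sqrt\lambda<\pi/2$. Hence, modulo $\pi$, the left hand side avoids a neighborhood of $\pi/2$ for all large $\ell$. This forces ${\cal N}(a)$ to be rational. As ${\cal N}$ is analytic and not constant, this happens for only countably many radii.

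\medskip
\noindent{\bf Result 3.} {\it Let $\Lambda<0$ and $M\geq0$. For any surface matter there are growing modes for an open and dense set of radii $a>r_b$. In the range $\max(r_b,a_*)<a<3M$, all but countably many radii have growing modes for infinitely many $\ell$.}

\subsection{Growth rates}

Consider $\Lambda\geq0$ again. If $p<0$, equation (\ref{large}) shows that $D(Z)\to1+\kappa-2Z$ on the negative axis as $\ell\to\infty$. There is then a root with $Z\to(1+\kappa)/2=-p/\sigma<0$, whose growth rate is proportional to $\ell$. This is the warping instability of \cite{YBP}.

If $r_b<a<3M$, then $p>0$ and $P>0$, since $r_b\geq2M>a_*$. Put $\omega=\sqrt{LE}+\nu$, with $\nu$ in a compact subset of the upper half-plane, and $k=\sqrt{\omega^2-V}$, so that ${\rm Im}\,k>0$. The error control integral $\int|k^{-1/2}(k^{-1/2})_{xx}|\,dx$ is $O(1/\ell)$. The Liouville-Green theorem \cite{Olver} then gives $m=i\sqrt{LP(a)}+O(1)$, and equation (\ref{F}) becomes
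\[
\nu=\frac{if(a)}{2a}\sqrt{\frac{P(a)}{E}}+O(\ell^{-1})\,.
\]
By Hurwitz's theorem, there are growing modes with
\begin{equation}\label{rate}
\lim_{\ell\to\infty}{\rm Im}\,\omega=\frac{f(a)}{2a}\sqrt{\frac{3M/a-1}{1-M/a-2\Lambda a^2/3}}\,.
\end{equation}
For instance, a Schwarzschild wormhole with $a=5M/2$ has a limiting $e$-folding time of $25\sqrt3\,M\simeq43M$. The range $a<3M$ is the only one in which equation (\ref{radial}) allows a positive $\eta$ \cite{LC}.

At the other extreme, for $M=\Lambda=0$ and $\ell=2$, the outgoing solution is elementary. With $s=-i\omega a$, equation (\ref{D}) reduces to $s^4+2s^3+3s^2+3s+3=0$. Its unstable roots are $s\simeq0.11\pm1.24\,i$.

\section{Asymmetric wormholes}

One might suspect that the instability is an artifact of reflection symmetry. We now allow arbitrary $M_\pm\geq0$ and $\Lambda_\pm\geq0$. The throat is a perfect fluid with $\delta p=\eta\,\delta\sigma$, where $\eta$ is any real number. All the functions below are evaluated at the throat.

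\subsection{The surface stresses}

Define
\begin{equation}
N_0=N_++N_-\,,\qquad q_\pm=\frac{N_\mp}{N_0}\,,\qquad\langle X\rangle=q_+X_++q_-X_-\,,\qquad d=\langle\Delta\rangle\,.
\end{equation}
The weights are proportional to $1/N_\pm$. Thus $\langle H\rangle=L-2d$, and $\sigma+p=0$ precisely when $d=0$. The two sides share the proper frequency $\omega_\pm/N_\pm$, and hence the value of $Z$.

Take outgoing solutions on both sides, and write
\begin{equation}
\psi_\pm(a)=4a\varphi_\pm\,,\qquad\beta=Lb\,,\qquad\alpha=L(2Zb-\Pi)\,,\qquad e_\pm=\varphi_\pm-b\,.
\end{equation}
Then $\zeta_\pm=aL(b-v_\pm\varphi_\pm)$. By equation (\ref{match}), the induced metrics agree if
\begin{equation}\label{A}
c_\pm v_\pm\varphi_\pm+(\kappa_\pm-2Z)\,e_\pm=\Pi\,.
\end{equation}
Equation (\ref{Lanczos}) now defines a tensor $S_{ij}$. It is conserved, by the Codazzi equation, since both sides are vacuum. It remains to require that it describe the given fluid.

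The absence of shear stress means $\sum_\pm\zeta/N=0$, by equation (\ref{extr}). That is,
\begin{equation}\label{B}
\langle v\varphi\rangle=b\,,\qquad\mbox{or}\qquad b=\frac{\langle ve\rangle}{\langle1-v\rangle}\,.
\end{equation}
The denominator never vanishes, by equation (\ref{signs}).

Write the fluid velocity as $u_A=a^2\partial_\tau\xi\,\partial_AY$, so that $S_{\tau A}=-(\sigma+p)u_A$. Equations (\ref{Lanczos}), (\ref{stresses}) and (\ref{extr}) give $\xi d=Lb-\langle H\varphi\rangle$. In terms of $\chi=\xi-2b$, this is
\begin{equation}\label{C}
\chi\,d=-\langle He\rangle\,.
\end{equation}
The conservation of energy and of momentum on the metric (\ref{induced}) gives the amplitudes
\begin{eqnarray}
\delta\sigma&=&(\sigma+p)(L\xi-2\beta)=(\sigma+p)L\chi\,,\\
\delta p&=&(\sigma+p)(LZ\xi-\alpha)=(\sigma+p)L(Z\chi+\Pi)\,.
\end{eqnarray}
For $d\neq0$, equation (\ref{C}) determines $\chi$, and the equation of state becomes $\Pi=(\eta-Z)\chi$. For $d=0$, it becomes the constraint $\langle He\rangle=0$. In that case $\delta\sigma=\delta p=0$, and $\Pi$ is free.

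As a check, for equal sides and $e_+=e_-$ these equations give $LZ=\kappa\Delta+\eta H+c\Delta v/(1-v)$. In the formal limit $L\to0$, $v\to\infty$, the right hand side is $\kappa\Delta-2\eta\Delta-1$. Its positivity is the radial condition (\ref{radial}).

\subsection{Linearized stability analysis}

Multiply equation (\ref{A}) by $q_\pm H_\pm$ and eliminate $b$ and $\Pi$. The result is $Q(Z)e=0$, where $Q$ is the symmetric matrix of the quadratic form
\begin{equation}\label{Q}
e^TQe=\mu\langle ve^2\rangle+\mu\frac{\langle ve\rangle^2}{\langle1-v\rangle}+\langle H(\kappa-2Z)e^2\rangle+\frac{\eta-Z}{d}\langle He\rangle^2\,.
\end{equation}
For $d=0$ the last term is omitted and the form is restricted to the line $\langle He\rangle=0$, with $\Pi$ acting as a Lagrange multiplier. By equation (\ref{B}), $\varphi_\pm=0$ implies $e=0$, so a nonzero $e$ gives a nontrivial mode.

We verify the hypotheses of Section III\,B. Since $v_\pm=2iN_\pm\sqrt{Z/L}+O(1)$ for large $|Z|$, we have $Q=G-ZT$ with $G=O(|Z|^{1/2})$ and
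\begin{equation}
e^TTe=2\langle He^2\rangle+\frac{\langle He\rangle^2}{d}\,.
\end{equation}
This form is positive on the line $\langle He\rangle=0$. For $d\neq0$, the vector $(1,1)$ is $T$-orthogonal to that line, and on it the form equals $L\langle H\rangle/d\neq0$. Thus $T$ is invertible and $n_+\geq1$ in every case.

For complex $e$, equation (\ref{B}) shows that the first two terms of $\bar e^TQe$ add up to $\mu(\langle v|\varphi|^2\rangle-|b|^2)$. Hence, for real $Z$,
\begin{equation}
{\rm Im}\,(\bar e^TQe)=\mu\,\langle|\varphi|^2\,{\rm Im}\,v\rangle\geq0\,.
\end{equation}
For $Z>0$ this vanishes only if $\varphi_\pm=0$, so $Q$ is invertible there. Consequently, {\it there is a growing mode for every $\ell\geq2$ for which $Q(0)$ is invertible.}

\subsection{Absence of static modes}

Set $Z=0$ and ${\cal B}_\pm=v_\pm+\kappa_\pm/c_\pm$. For $d\neq0$, equation (\ref{Q}) gives
\begin{equation}\label{det}
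\det Q(0)=\mu^2q_+q_-\left(X+\frac{\eta\mu}{d}\,W\right),
\end{equation}
with
\begin{eqnarray}
X&=&{\cal B}_+{\cal B}_-+\frac{q_+v_+^2{\cal B}_-+q_-v_-^2{\cal B}_+}{\langle1-v\rangle}\,,\\
W&=&\frac{q_+{\cal B}_-}{c_+^2}+\frac{q_-{\cal B}_+}{c_-^2}+\frac{q_+q_-}{\langle1-v\rangle}\left(\frac{v_+}{c_-}-\frac{v_-}{c_+}\right)^2.
\end{eqnarray}
For $d=0$, the restricted form is a positive multiple of $W$.

If $\kappa_\pm\geq0$, then $X$ and $W$ are positive by equation (\ref{bounds}). For each $\ell$, the matrix $Q(0)$ is then singular for at most one value of $\eta$.

In general, we insert equation (\ref{large}) and $c_\pm=1+O(\ell^{-2})$. Then $\langle1-v\rangle=4N_+N_-/(N_0\ell)+o(\ell^{-1})$, and using equation (\ref{stresses}) we find
\begin{equation}
W=\frac{8\pi ap}{N_0}-\frac{N_0}{\ell}+o(\ell^{-1})\,,\qquad X=\frac{2\pi ap}{N_+N_-}\,\ell+o(\ell)\,.
\end{equation}
There are two cases.

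\subsubsection{Nonvanishing surface pressure}

For $p\neq0$, both $X$ and $W$ are nonzero for large $\ell$. In equation (\ref{det}), $\mu W$ is of order $\ell^2$ and dominates $X$, unless $\eta=0$, when only $X$ remains. Thus $Q(0)$ is invertible for large $\ell$.

\subsubsection{Null surface pressure}

For $p=0$ we have $W=-N_0/\ell+o(\ell^{-1})$, and the same expansion gives
\begin{equation}
\lim_{\ell\to\infty}X=\kappa_+\kappa_--\frac{N_0^2}{2N_+N_-}\,.
\end{equation}
Now $p=0$ means $N_+\kappa_++N_-\kappa_-=-N_0$, which implies $4N_+N_-\kappa_+\kappa_-\leq N_0^2$. The limit is therefore strictly negative. Once more $\mu W$ dominates unless $\eta=0$, and $Q(0)$ is invertible for large $\ell$.

\medskip
\noindent{\bf Result 4.} {\it Let $M_\pm\geq0$, $\Lambda_\pm\geq0$ and $f_\pm(a)>0$, and let the throat be a perfect fluid with any real $\eta$. Then there is a growing mode for all but finitely many $\ell$. If $f'_\pm(a)\geq0$, in particular for two Schwarzschild regions, each $\ell\geq2$ has a growing mode for all $\eta$ with at most one exception.}

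\section{Conclusion}

We have extended the linearized stability analysis of vacuum thin-shell wormholes to nonspherical perturbations. For $\Lambda\geq0$, every symmetric wormhole is unstable whatever its surface matter, and every asymmetric wormhole is unstable whatever the speed of sound of its fluid. In particular, the enlarged Schwarzschild-de Sitter regions of radial stability found in \cite{LC,Lobo} contain no linearly stable solution. For symmetric wormholes with $\Lambda<0$, the stable radii, if there are any, form a nowhere dense set. Thus no open region of stability is left in the $(a,\eta)$ plane, for any $M\geq0$ and any $\Lambda$.

The results concern linear modes of the Einstein and Lanczos equations, and leave several questions open. We have not decided whether the exceptional anti-de Sitter radii are stable, nor treated asymmetric wormholes with an anti-de Sitter side. Charge, matter in the bulk, finite thickness and bending rigidity all change the equations and are not covered. Finally, identifying the two sides of a symmetric wormhole would remove the bending modes, but the resulting spacetime would no longer connect two regions.

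\end{document}
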